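\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\bM}{\overline{\mathcal M}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\ff}{\mathbf f}
\newcommand{\bt}{\mathbf t}
\newcommand{\bu}{\mathbf u}
\newcommand{\sa}{\mathsf a}
\newcommand{\sA}{\mathsf A}
\newcommand{\sU}{\mathsf U}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\Vir}{\mathrm{Vir}}
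\newcommand{\zsum}[1]{\sideset{}{^{\zeta}}\sum_{#1}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\sgn}{sgn}

\title[Explicit relative Virasoro constraints]{An operator formalism and explicit Virasoro constraints for the Gromov--Witten theory of smooth pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an operator formula for the Gromov--Witten invariants of an arbitrary smooth pair $(X,D)$, with contact orders of either sign and all descendants. We then find the Virasoro operators of this theory in closed form. They are the quantized genus zero operators of Fan, Wu and You plus an anomaly. The anomaly is quadratic in double ramification integrals on $D$, and it is nonzero already for $\PP^1$ relative to a point. If $D$ satisfies the Virasoro conjecture, our operators annihilate the relative potential in all genera exactly when $X$ satisfies it. The main step is a system of Virasoro constraints for double ramification cycles with a target.
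\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Let $D$ be a smooth divisor in a smooth complex projective variety $X$. When $X$ is a curve, Okounkov and Pandharipande \cite{OP1,OP3} showed that the relative Gromov--Witten (GW) theory of $(X,D)$ has an operator formalism and satisfies explicit Virasoro constraints. This paper extends both structures to every dimension.

The framework is the description of relative invariants as a large $r$ limit of invariants of the root stacks $X_{D,r}$ \cite{ACW,TY,FWY,FWY2}, which also defines invariants with negative contact orders. Fan, Wu and You \cite{FWY} used it to obtain relative Virasoro constraints in genus zero. In higher genus their operators contain a divergent sum over contact orders, a difficulty tied to the failure of the loop axiom \cite{You}. Urundolil Kumaran and Wu \cite{KW} computed the large $r$ limit for $\PP^1$ relative to one or two points, as a first step towards general pairs. Their method was later used for the Virasoro constraints of orbifold curves \cite{HJKLTW}.

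The closest earlier result is due to Guo, Wu and You \cite{GWY}. For positive contact orders and no descendants at the relative markings, they show that relative Virasoro operators exist. They also prove that, given the Virasoro conjecture for $D$, their constraints are equivalent to those of $X$. Their boundary correction is defined by inverting the infinite matrix of relative invariants of a $\PP^1$-bundle over $D$.

We give a closed formula, valid for all contact orders and all descendants. It involves only integrals over double ramification (DR) cycles of $D$. The operators of \cite{FWY} turn out to fail in genus one, however the divergent sum is regularized. The missing term comes from derivatives of DR cycles with respect to the contact orders.

\subsection{Basic setup}
Put $H=H^*(D,\C)$, let $N$ be the normal bundle of $D$, and put $\nu=c_1(N)$. The divisor may be disconnected. To handle signs, we extend scalars to a Grassmann algebra and use only even vectors. Curve classes of $D$ are pushed forward to $X$ when necessary.

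\subsubsection{The relative potential}
The state space of \cite{FWY} is
\[\mathfrak H=H^*(X,\C)\oplus\bigoplus_{a\neq0}He_a,\qquad (\gamma e_a,\gamma'e_{-a})=\int_D\gamma\gamma',\]
with the Poincar\'e pairing on $H^*(X,\C)$. We call $a$ the \emph{mode}; the first summand has mode $0$. For large $r$, identify $\gamma e_a$ with the class $\gamma$ on the sector of $X_{D,r}$ of age $a/r$ if $a>0$, and with $r\gamma$ on the sector of age $1+a/r$ if $a<0$. Connected descendant invariants of $X_{D,r}$ are then polynomials in $r$, and their constant terms are the relative invariants \cite{FWY2}. Without negative modes they are the invariants of \cite{Li}, with $\psi$-classes pulled back from the space of maps to $X$ \cite{TY}. Set
\[Z(\bt)=\exp\sum_{g,n,\beta}\frac{\hbar^{g-1}Q^\beta}{n!}\langle\bt(\psi),\dots,\bt(\psi)\rangle^{(X,D)}_{g,n,\beta},\qquad \bt\in\mathfrak H[z].\]

Following \cite{Giv}, give $\cH=\mathfrak H((z^{-1}))$ the form $\Omega(f,g)=\Res_z(f(-z),g(z))$. The subscripts $+$ and $-$ select nonnegative and negative powers of $z$. The gradient $dF$ of a function has only negative powers and is defined by $\Omega(dF,h)=\partial_{h_+}F$. Put
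\[\ff=\bt-z+\hbar d,\qquad \sa(h)=\Omega(\ff,h)\quad(h\in\cH).\]
We write $\ff_b$ and $d_b$ for the components of mode $b$.

\subsubsection{The DR field}
Let $\cK=H[y^{\pm1}]((z^{-1}))$, where $y^a$ has mode $a$. Put
\[\omega(f,g)=\Res_z\int_Df(-z)g(z),\qquad \Omega=[y^0]\,\omega,\qquad \partial=y\partial_y,\qquad w=z\partial+\nu.\]
On mode $a$ the operator $w$ is $az+\nu$, and we use the same name for this operator on $H((z^{-1}))e_a$. Define $i^*:\cH\to\cK$ to be restriction on mode $0$, and
\[i^*(\gamma e_a)=\gamma y^a\quad(a>0),\qquad i^*(\gamma e_a)=w\gamma y^a\quad(a<0).\]
Its adjoint $i_*$ is the Gysin map on mode $0$. It sends $\gamma y^a$ to $w\gamma e_a$ for $a>0$ and to $\gamma e_a$ for $a<0$. Thus $i^*i_*=w$.

For $\sum a_i=\int_\beta\nu$, let $\mathrm{DR}_{g,\beta}(a_1,\dots,a_n)$ be the DR cycle of $N$ on $\bM_{g,n}(D,\beta)$ \cite{JPPZ}. For $\bu=\sum u_a(z)y^a\in\cK_+$ set
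\[\cR(\bu)=\sum_{g,n,\beta}\frac{\hbar^gQ^\beta}{n!}\sum_{a_1,\dots,a_n}\int_{\mathrm{DR}_{g,\beta}(a_1,\dots,a_n)}\prod_iu_{a_i}(\psi_i),\qquad J=\bu-z+d\cR=\sum_bJ_by^b.\]

A \emph{symbol} is a power series in $\bu,\hbar,Q$. It acts on functions of $\bt$ through the normally ordered substitution $\bu-z=(i^*\ff)_+$. In dual bases of $H$ this reads
\[\bu=i^*\bt+\hbar\sum_{k>0}\sum_\alpha k\,\gamma^\alpha y^{-k}\partial_{\gamma_\alpha e_k}.\]
Composition of operators gives the star product of \cite{EGH,BR}. In $F\star F'$, insertions $\gamma^\alpha y^{-k}$ of $F$ are contracted with insertions $\gamma_\alpha y^k$ of $F'$, each with weight $\hbar k$ for $k>0$. Brackets of symbols are star commutators, and $F\circ F'=\frac12(F\star F'+F'\star F)$.

\subsubsection{Local fields}\label{sec:setuplocal}
If $\varphi:\Z\to\C$ is polynomial for $b\gg0$ and for $b\ll0$, put
\[\zsum{b}\varphi(b)=\varphi(0)+\sum_{b\ne0}\varphi(b)|b|^{-s}\Big|_{s=0},\]
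using analytic continuation in $s$. This sum vanishes if $\varphi$ is a polynomial on all of $\Z$.

We call the insertions of a Taylor coefficient its \emph{legs}. A series of symbols $F=\sum F_by^b$ is a \emph{local field} if its coefficient of $\hbar^gQ^\beta$ with legs $\phi_1y^{a_1},\dots,\phi_ny^{a_n}$, for fixed $\phi_i\in H[z]$, has the form
\[P(a_1,\dots,a_n)\,y^\chi,\qquad \chi=\sum a_i-\int_\beta\nu,\]
with $P$ a polynomial. We shall see that the components of $J$ are local, and that so is the product
\[F\bullet F'=\sum_my^m\zsum{b}F_b\circ F'_{m-b}\]
of two local fields.

Write $y=e^x$, so that $\partial=\partial_x$, and extend $\bullet$ bilinearly over $\C[x]$. For a polynomial $F$ in $x$ with local coefficients, define $\int F$ by discarding the terms without legs and replacing $x^jP_jy^\chi$ with $P_j\delta^{(j)}(\chi)$. Here $\chi\delta^{(j)}=-j\delta^{(j-1)}$. If $\chi\int F=0$, then $\int F$ is a multiple of $\delta(\chi)$. In that case we identify it with the symbol whose coefficients are supported on $\chi=0$ and equal
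\begin{equation}\label{eq:intformula}
\sum_j(-\partial/\partial a_1)^jP_j.
\end{equation}
Any leg can be used in place of the first.

\subsubsection{Grading operators}
Let $\mu_X$ be $p-\frac12\dim X$ on $H^{p,q}(X)$, and define $\mu_D$ likewise. Let $\mu$ be $\mu_X$ on mode $0$ of $\mathfrak H$, and $\mu_D-\frac12\sgn(a)$ on mode $a\neq0$. On $\cH$ put
\[\ell_0^{\rel}=z\partial_z+\tfrac12+\mu+c_1(T_X(-\log D))/z.\]
On $\cK[x]$ put
\[\ell_0=z\partial_z+\tfrac12+\mu_D+c_1(D)/z,\qquad \ell_0^\pm=\ell_0\pm\tfrac12,\qquad \tilde\ell_0=\ell_0+\frac{xw+wx}{2z}.\]
With each decoration, $\ell_k=z^{-1}(z\ell_0)^{k+1}$ for $k\ge-1$. We have $i^*\ell_k^{\rel}=\ell_k^-i^*$ and $\ell^{\rel}_ki_*=i_*\ell_k^+$. The regularized quantization of the operators of \cite{FWY} is
\[\widehat\ell_k=\frac1{2\hbar}\zsum{b}:\!\Omega(\ff_{-b},\ell_k^{\rel}\ff_b)\!:.\]
Its term with $b=0$ is denoted by $L_k^{\log}$. For $D=\emptyset$ it is the usual Virasoro operator $L_k^X$, apart from the constant $\frac14\str(\frac14-\mu_X^2)$ in $L_0^X$. We write $\Vir(X)$ for the Virasoro conjecture, that all $L_k^X$ annihilate the absolute potential $Z^X$.

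\subsection{Main results}
For $f\in\cK$ put $\nabla_f=\sa(i_*f)-\Omega(J,f)$. This operator is zero for $f\in\cK_-$. Call a series in $\bt$ \emph{flat} if every $\nabla_f$ annihilates it. The \emph{ordinary locus} is the subspace $H^*(X)[z]\oplus\bigoplus_{a>0}He_a$ of $\cH_+$.

\begin{thm}\label{thm:flat}
For every smooth pair, $Z$ is flat:
\[\hbar\,\partial_{i_*f}Z=(\partial_f\cR)\,Z\qquad(f\in\cK_+).\]
A flat series is determined by its restriction to the ordinary locus.
\end{thm}

So all negative contact orders and all relative descendants are produced by DR operators. This extends the operator formula with negative contact in \cite{KW} to arbitrary pairs; see Remark \ref{rmk:KW}.

\begin{thm}\label{thm:DR}
Assume $\Vir(D)$. For every line bundle $N$ on $D$ and every $k\ge-1$,
\[\int\omega(J\bullet\tilde\ell_kJ)=0.\]
\end{thm}

For $k\geq0$ define
\[\theta_k=z^{-1}\sum_{j=0}^k(z\ell_0^+)^j\,x\,(z\tilde\ell_0)^{k-j},\qquad \sA_k=\frac12\int\omega(J\bullet\theta_kJ).\]
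Theorem \ref{thm:DR} will show that the \emph{anomaly} $\sA_k$ is a symbol. Put $\LL_{-1}=\widehat\ell_{-1}$ and, for $k\ge0$,
\begin{equation}\label{eq:L}
\LL_k=\widehat\ell_k+\hbar^{-1}\sA_k+\mathsf c_k.
\end{equation}
With $\partial_1$ the derivative along the unit of $H$, the scalar is
\[\mathsf c_k=\frac{\partial_1\sA_{k+1}|_{\bu=0}}{(k+2)\hbar}+\frac{\delta_{k,0}}4\Big(\str\big(\tfrac14-\mu_X^2\big)+\str\mu_D^2\Big).\]

\begin{thm}\label{thm:main}
Assume $\Vir(D)$. Then $\LL_kZ=0$ for all $k\ge-1$ if and only if $\Vir(X)$ holds. For $k\ge1$, the operator $\LL_k$ acts on flat series as
\begin{equation}\label{eq:closed}
L_k^{\log}+\frac1{2\hbar}\zsum{b\neq0}\omega\big(J_{-b}\circ(bz+\nu)^{-1}\ell_k^-J_b\big)-\frac12\omega(d_0,\ell_k^-d_0)\cR+\frac{\sA_k}\hbar+\mathsf c_k.
\end{equation}
\end{thm}

Formula \eqref{eq:closed} restricts to the ordinary locus. It therefore gives explicit constraints in the setting of \cite{OP3,GWY} as well.

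\begin{rmk}
Theorem \ref{thm:flat} is unconditional. The other two take the absolute conjecture as input. It is known for curves \cite{OP3} and for semisimple quantum cohomology \cite{Tel}, and it passes to toric bundles \cite{CGT}. Thus $\LL_kZ=0$ holds, for example, for every smooth curve in a smooth projective toric surface. Proofs of the absolute conjecture have been announced for complete intersections \cite{OAI} and for all smooth projective varieties \cite{LW}. The authors of \cite{LW} say that they have not yet verified their argument, and we do not use it. Granting it, $\LL_kZ=0$ for every smooth pair.
\end{rmk}

\subsection{Organization of the paper}
Section \ref{sec:DR} derives Theorem \ref{thm:DR} from Pixton's formula. Sections \ref{sec:flat} and \ref{sec:vir} prove Theorems \ref{thm:flat} and \ref{thm:main}. In both we treat a $\PP^1$-bundle first and reach the general pair by degeneration, a scheme that comes from \cite{OP3,MP,GWY}. Section \ref{sec:ex} contains examples. Appendix \ref{sec:flows} proves a combinatorial lemma used in Section \ref{sec:DR}.

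\section{Virasoro constraints for DR cycles}\label{sec:DR}

\subsection{Calculus of local fields}
A Fourier coefficient of a local field is supported on one value of $\chi$. This bounds the contraction weights, so each Taylor coefficient of a product, or of an action on a series, is a finite sum. The polynomiality in the next lemma is familiar from \cite{BR}.

\begin{lem}\label{lem:local}
Let $F,F'$ be local fields.
\begin{enumerate}
\item[(a)] On $b+c=\chi$, each Taylor coefficient of $[F_b,F'_c]$ is a polynomial in $b$ and the modes of the legs. For $\pm b\gg0$, the same coefficient of $F_b\circ F'_c$ is $\mp\frac12$ times this polynomial.
\item[(b)] $F\bullet F'$ is local, $\partial$ is a derivation of $\bullet$, and $[y^0]F\bullet F'=[y^0]F'\bullet F$.
\end{enumerate}
\end{lem}

\begin{proof}
Distribute the legs and the curve class between the two factors, and let $\chi'$ be the value of $\chi$ for the first. The terms of $F_b\star F'_c$ with $p\ge1$ contractions are sums $\sum k_1\cdots k_pP(k)$ over positive $k_j$ with $\sum k_j=\chi'-b$, where $P$ is a polynomial. Those of $F'_c\star F_b$ are $\sum|k_1\cdots k_p|P(k)$ over negative $k_j$ with the same sum. By Ehrhart reciprocity the difference is a polynomial vanishing at $b=\chi'$, and the sum is $\sgn(\chi'-b)$ times that polynomial. This proves (a).

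The regularized sum of $\sgn(\chi'-b)b^j$ is polynomial in $\chi'$, because its first difference is. This gives locality. The other two claims follow from the definition.
\end{proof}

Since $\int\partial F=0$, we may integrate by parts. An operator $g$ moves across $\int\omega(\,\cdot\bullet\cdot\,)$ as its adjoint $g^*$, where
\[z^*=-z,\qquad\partial^*=-\partial,\qquad x^*=x,\qquad w^*=w,\qquad (\ell_k^\pm)^*=-\ell_k^\mp.\]

For $f=\phi y^a\in\cK_+$ consider the derivations $\partial_f$ and
\[\cD_f=\partial_{wf}-\hbar^{-1}[\partial_f\cR,\,\cdot\,].\]
Treat $f$ as a marked leg, so that $a$ is one of the polynomial variables. Both derivations then preserve local fields, by Lemma \ref{lem:local} and the locality of $J$ proved below. They commute with $\partial$ and are derivations of $\bullet$. If $\int F$ is a symbol, then $F=F_0+\partial F'$ up to terms without legs, with $F_0$ free of $x$. Hence both derivations commute with $\int$.

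\subsection{Pixton's formula with two sources}
Let $\epsilon$ be a variable. Pixton's class at level $r$ is a sum over stable graphs $\Gamma$ of maps to $D$ and over weightings modulo $r$, with coefficient $r^{-h^1(\Gamma)}/|\mathrm{Aut}\,\Gamma|$. The weights at a vertex $v$ add up to $\int_{\beta_v}\nu$ modulo $r$. A vertex contributes $e^{-\epsilon\eta/2}$, where $\eta$ is the pushforward of $\nu^2$ from the universal curve. A leg of mode $a$ and an edge of weight $k\in[0,r)$ contribute
\[e^{\epsilon(a^2\psi/2+a\nu)}\qquad\text{and}\qquad E(k,r)=\frac{1-e^{\epsilon k(k-r)(\psi+\psi')/2}}{\psi+\psi'}.\]
Write the constant term in $r$ as $\sum_j\epsilon^jP_g^j$. We use two theorems:
\begin{equation}\label{eq:pixton}
P_g^g=\mathrm{DR}_g\quad\text{\cite{JPPZ}},\qquad P_g^j=0\ \text{ for }j>g\quad\text{\cite{CJ,Bae}}.
\end{equation}
By Lemma \ref{lem:flow}, $P^j_g$ is polynomial in the modes. In particular $J$ is local.

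Define $\cP$ as $\cR$ was defined, but with the class $\sum_j\epsilon^jP^j_g$ and a genus variable $\kappa$. Put $J'=\bu-z+d\cP$ and $\hbar=\epsilon\kappa$. At fixed $\hbar$, \eqref{eq:pixton} gives
\begin{equation}\label{eq:limit}
\cP=\cR+O(\epsilon^{-1}),\qquad \kappa=O(\epsilon^{-1}).
\end{equation}
Set $R_0=e^{\epsilon\nu^2/2z}$, $R_1=e^{\epsilon(z\partial^2/2+\nu\partial)}$ and $R=R_0R_1=e^{\epsilon w^2/2z}$.

We now add \emph{sources} to these graph sums. A source is one of two things:
\begin{itemize}
\item an extra leg without its leg factor, which gives a value in $\cK_-$ by duality;
\item an extra univalent vertex at the end of an edge, where $\psi$ is replaced by $z$, which gives a value in $\cK_+$.
\end{itemize}
Let $I_b(r)$ be the sum over connected graphs with one source of mode $b$, including the mode $b$ part of $R_1\bu-z$. Let $K_{b,c}(r)$ be the sum over connected graphs with two sources. Expand
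\[I_b(r)=I_b+O(r),\qquad K_{b,c}(r)=K^0_{b,c}+rK^1_{b,c}+O(r^2).\]
At $r=0$ the edge factor is $(1-R_1\otimes R_1)/(\psi+\psi')$. Contraction with it sends $(R_1p)_-$ to $(R_1p)_+$ for every $p\in\cK_-$, as in Givental's graph formula. Therefore
\begin{equation}\label{eq:IK}
I=R_1J',\qquad K^0=(R_1d\otimes R_1d)\cP+(\text{a term without legs}).
\end{equation}

\begin{lem}\label{lem:twopoint}
Fix a Taylor coefficient, and let $b+c=\chi$. Then $\kappa K^1_{b,c}$ differs from $I_b\circ I_c-I_bI_c$ by a polynomial in $b$. Moreover
\begin{align}
[r^0]\sum_{b\bmod r}\Big(I_b(r)I_c(r)+\frac\kappa rK_{b,c}(r)\Big)&=\zsum{b}I_b\circ I_c+\kappa K^0_{0,\chi},\label{eq:loop}\\
[I_b,I_c]&=\kappa\,\frac{\partial}{\partial b}K^0_{b,\chi-b}.\label{eq:jump}
\end{align}
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:flow}(b) to each graph. A cut that leaves both sources on one side contributes a polynomial in $b$. The other cuts divide the graph into two graphs with one source each. A cut edge of weight $k>0$ contributes
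\[-\partial_kE(k,0)=\epsilon k\,e^{\epsilon k^2(\psi+\psi')/2},\]
which is $\epsilon k$ times the leg factors of modes $k$ and $-k$. A cut with $p$ edges lowers the total genus by $p-1$. Its weight in $\kappa K^1$ is therefore $\frac12\prod_j\hbar k_j$, and both directions of flow occur. These are exactly the contractions in $I_b\circ I_c$. Equations \eqref{eq:loop} and \eqref{eq:jump} now follow from Lemma \ref{lem:flow}(c) and Lemma \ref{lem:local}(a).
\end{proof}

The first consequence is the version with a target of the $\psi$-class relation of \cite{BSSZ}.

\begin{prop}\label{prop:BSSZ}
For $f\in\cK_+$ we have $\cD_fJ=w\,\partial_fJ$.
\end{prop}

\begin{proof}
By \eqref{eq:IK}, pairing $I$ with $\phi y^a\in\cK_+$ selects $b=-a$ and gives the derivative of $\cP$ along $e^{-\epsilon(a^2z/2+a\nu)}\phi y^a$. Applying $-\partial/\partial a$ to the exponential multiplies it by $\epsilon w$. So \eqref{eq:jump} and \eqref{eq:limit} give
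\[[\partial_f\cR,\partial_g\cR]=\hbar(\partial_{wf}\partial_g-\partial_f\partial_{wg})\cR\qquad(f,g\in\cK_+).\]
This is the $\cK_-$ part of the claim. The $\cK_+$ part is $-[\partial_f\cR,\bu]=\hbar(w\,d\partial_f\cR)_+$, which follows from the definition of $\star$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:DR}}
Let $Z'$ be the potential of $D$ with genus variable $\kappa$ and with $e^{-\epsilon\eta/2}$ inserted. Comparing $\psi$-classes under the map that forgets a point shows that inserting $-\eta$ is the quantization of $\nu^2/z$. By $\Vir(D)$, the series $Z'$ is thus an eigenvector of the quantization of $\ell_k'=R_0^{-1}\ell_kR_0$.

Consider
\[\mathcal Z_r=\prod_{\rho^r=1}Z'\Big(\sum_{a\bmod r}s_a\rho^a\Big)\Big|_{Q^\beta\mapsto Q^\beta\rho^{-\int_\beta\nu}}.\]
Its logarithm is $r$ times the sum of those terms of $\log Z'(\sum s_a)$ with $\sum a_i\equiv\int_\beta\nu$. The Fourier transform in $\rho$ of the constraints on the $r$ factors says that $\mathcal Z_r$ is an eigenvector of
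\[\sum_{b\bmod r}:\!\omega(\ff'_b,\ell_k'\ff'_{m-b})\!:,\qquad \ff'_b=s_b-\delta_{b,0}z+\frac\kappa rd_b,\]
for each $m$.

To this identity apply the exponential of the second order operator with kernel $\frac{\kappa}{2r}E$, and then substitute $R_1\bu$ for the variables $s_a$. By Wick's theorem, $\log\mathcal Z_r$ becomes $r/\kappa$ times Pixton's graph sum at level $r$, and the two operators $\ff'$ become sources. The sources lie on different components or on the same one. Hence the contraction by $\omega(\,\cdot\,,\ell_k'\,\cdot\,)$ of the left side of \eqref{eq:loop} has no terms with legs.

For operators $g,g'$ define
\[B(g,g')=\omega(gJ'\bullet g'J')+\kappa\,\omega(g\,d_0,g'd)\cP,\]
where $d_0$ is regarded as a constant function of $x$. By \eqref{eq:IK} and \eqref{eq:loop}, we have shown that $B(R,\ell_kR)$ has no terms with legs. The expression $B$ satisfies the Leibniz rule for $\partial$. At each order in $\epsilon$ and $\kappa$, the operator $R$ is a differential operator, and $R^*=R^{-1}$. Multiplying by $x^{2j}$ and integrating by parts gives
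\[\int B(1,R^{-1}x^{2j}\ell_kR)=0\qquad(j\ge0,\ k\ge-1).\]

Now $R^{-1}\ell_0R=\ell_0+\epsilon w^2/2z$ and $R^{-1}xR=x-\epsilon w$. The terms linear in $\epsilon$ therefore cancel in
\[R^{-1}\Big(z\ell_0-\frac{x^2}{2\epsilon}\Big)R=z\tilde\ell_0-\frac{x^2}{2\epsilon}.\]
Since $z^{-1}(z\ell_0-x^2/2\epsilon)^{k+1}$ is a linear combination of the operators $x^{2j}\ell_{k-j}$ with $0\le j\le k+1$, we obtain
\[\int B\Big(1,\ z^{-1}\Big(z\tilde\ell_0-\frac{x^2}{2\epsilon}\Big)^{k+1}\Big)=0.\]
By \eqref{eq:pixton} and \eqref{eq:limit}, each coefficient of this identity at fixed $\hbar$ is a polynomial in $\epsilon^{-1}$. Its constant term is the theorem. \qed

\section{The operator formula}\label{sec:flat}

\subsection{Positive contact orders}
For a symbol $F$ we have
\begin{equation}\label{eq:comm}
[\sa(h),F]=\hbar\,\partial_{(i^*h)_+}F,\qquad [\nabla_f,F]=\hbar\,\cD_fF\quad(f\in\cK_+).
\end{equation}
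The vectors $i_*f$, with $f\in\cK_+$ of nonzero mode, span a complement to the ordinary locus. Symbols differentiate only along that locus. Induction on the degree in the complementary coordinates proves the last sentence of Theorem \ref{thm:flat}.

\begin{lem}\label{lem:positive}
If $f$ has mode $a>0$, then $\nabla_fZ$ vanishes where the variables of negative mode vanish.
\end{lem}

\begin{proof}
This is the standard relation for the cotangent line at a relative marking \cite{Katz}. On the space of relative maps, the leading coefficient of the map at a marking of order $a$ identifies $a\psi+\mathrm{ev}^*\nu$ with the divisor of expanded targets. Replacing $\psi$ by the class pulled back from maps to $X$ removes the components where the marking lies on a trivial cylinder of the rubber.

Along the remaining components, the virtual class splits into a relative and a rubber class, with the product of the contact orders at the nodes as multiplicity. All rubber insertions are pulled back from maps to $D$. A rubber with two nontrivial connected components thus contributes zero, since one of them can be rescaled. What is left is a single DR cycle carrying the marking, which is the operator $\hbar^{-1}\partial_f\cR$.
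\end{proof}

\subsection{Cap case}\label{sec:cap}
The \emph{cap} of $(D,N)$ is $Y=\PP(N\oplus\mathcal O)$ relative to the section $D$ with normal bundle $N$. Let $\xi$ be the class of the opposite section, so that $i_*1=\xi+\nu$. Write $C$ for the potential of the cap. We record only the projection $\beta$ of a curve class to $D$, since the contact orders determine the rest.

We first compute in genus zero and fiber classes. The equivariant quantum cohomology of $\PP^1$ with one orbifold point of order $r$ has relations $\xi\mathsf y=q$ and $r\mathsf y^r=\xi+\nu$, where $\mathsf y^a$ is the unit of the sector of age $a/r$ for $0\le a<r$ \cite{MT}. Put $e_0=1$. Fiberwise quantum multiplication by $\xi$ then sends $e_a$ to $qe_{a-1}$ for $a\neq0$, and $i_*1$ to $qe_{-1}$.

In dual bases of the state space, let
\[\sU h=h+\sum_{j>0}\sum_\alpha q^j\Big\langle h,\frac{\phi_\alpha}{-z-\psi}\Big\rangle_{0,2,j}\phi^\alpha\]
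be the fiberwise fundamental solution. It is determined by the equation $(\xi-zq\partial_q)\sU h=\sU(\xi*h)$. By homogeneity, each coefficient of $\sU h$ in $z$ involves only boundedly many powers of $q$. Set $q=1$ and $\cE=e^{-1/(yz)}$. For large $r$ the solution is
\begin{equation}\label{eq:U}
\sU i_*y^a=i_*(\cE y^a)\quad(a\le0),\qquad
\sU e_a=\sum_{j\ge0}\frac{\bar e_{a-j}}{(\xi-z)\cdots(\xi-jz)}\quad(a\ge0).
\end{equation}
Here $\bar e_b=e_b$ for $b\ge0$, $\bar e_b=w^{-1}e_b$ for $b<0$, and $\xi$ acts by zero on nonzero modes.

Put $\cU=\sU\cH_+$. Since $\sU=1+O(z^{-1})$, the projection $\cU\to\cH_+$ is onto. From \eqref{eq:U} one reads off $i^*\sU e_a=\cE y^a$ for $a\geq0$, and
\begin{equation}\label{eq:shift}
i_*(\cE y^a)=(az+\nu)\,\sU e_a+\sU e_{a-1}\qquad(a\ge1).
\end{equation}
Homogeneity and the differential equation give $z\ell_0^{\rel}\sU h=\sU(z\ell_0^{\rel}h+\xi*h-\xi h)$. Consequently
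\begin{equation}\label{eq:Uprops}
i^*\cU\subset\cE\cK_+,\qquad i_*(\cE\cK_+)\subset\cU,\qquad z\ell_0^{\rel}\,\cU\subset\cU.
\end{equation}

A \emph{component} of a series is its part with a fixed power of $\hbar$, a fixed $\beta$ and a fixed degree in the variables. A quantity that depends on an element of a $\C[z]$-module is \emph{negligible} if, for each component, there is an $M$ such that the component vanishes on all elements divisible by $z^M$. Call a series $\Phi(\bt)$ \emph{tame} if $\partial_{h_+}\Phi$ is negligible for $h\in\cU$.

\begin{lem}\label{lem:negl}
\begin{enumerate}
\item[(a)] $\tau_h=C^{-1}\sa(h)C$ is negligible for $h\in\cU$.
\item[(b)] After the shift $\bu\mapsto y^{-1}+\bu$, both $\Omega(J,\cE\phi)$ and $\partial_{(\cE\phi)_+}J-\cE\phi$ are negligible for $\phi\in\cK_+$. The second vanishes for all $\phi$ at $\hbar=Q=\bu=0$.
\item[(c)] Let $F$ be a symbol and let $\Phi$ be a power series in $\hbar,Q,\bt$. If one of $\Phi$ and $F(y^{-1}+\bu)$ is negligible and the other is fixed, then $C^{-1}F(\Phi C)$ is negligible.
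\end{enumerate}
\end{lem}

\begin{proof}
(a) On the root stack of $Y$, compare $\psi$ with the class $\bar\psi$ pulled back from $\bM_{g,n+1}(D,\beta)$. The difference is the divisor where the marking lies alone on a rational tail of fiber class. As in \cite{KM}, inserting $(\sU h)_+$ is therefore the same as inserting $h(\bar\psi)$. The class $\bar\psi$ is nilpotent, of an order that does not depend on $r$ or on the modes. In the unstable range $g=\beta=0$, $n\le1$, the components of $\tau_h$ vanish, because the fiberwise $J$-function and its first derivatives lie in the Lagrangian subspace $\sU\cH_+$. Now take constant terms in $r$.

(b) Argue in the same way with the map that forgets the markings carrying $y^{-1}$. On a divisor with a contracted rational tail, the DR cycle restricts to the DR cycle in which the modes of the tail are added. So the fundamental solution is that of the algebra $H[y^{\pm1}]$ at the point $y^{-1}$, namely $\cE$. This proves the first claim. The others follow by differentiating, since for $g\in\cK_+$
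\[\partial_g\Omega(J,\cE\phi)=\Omega(\partial_{(\cE\phi)_+}J-\cE\phi,\,g).\]

(c) Each derivative in $F$ carries a factor $\hbar$ and acts on $\Phi$ or on a copy of $\log C$. A copy of $\log C$ with its derivatives has positive order in $\hbar$, $Q$ or $\bt$, with one exception. The exception is the genus zero fiber invariant $\langle\gamma e_k\rangle=\delta_{k,1}\int_D\gamma$, which produces the shift by $y^{-1}$. Hence a component of the result involves only finitely many components of $\Phi$ and of $F(y^{-1}+\bu)$.
\end{proof}

We shall prove tameness through the following identity, valid for any operator $O$:
\begin{equation}\label{eq:tame}
\hbar\,\partial_{h_+}(C^{-1}OC)=C^{-1}[\sa(h),O]C+C^{-1}O(\tau_hC)-\tau_h\,C^{-1}OC.
\end{equation}

\begin{prop}\label{prop:capflat}
The series $C$ is flat.
\end{prop}

\begin{proof}
Fix $c\ge0$. For $L\geq c$, modulo positive modes,
\[(z^L\cE\gamma y^{L-c})_+\equiv\sum_{m=0}^c\frac{(-1)^{L-m}}{(L-m)!}\,\gamma z^my^{m-c}.\]
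For any $c+1$ distinct values of $L$, the coefficient matrix is invertible by the Vandermonde determinant. So for every $M$, the space $(z^M\cE\cK_+)_+$ and the positive modes span $\cK_+$. Applying $i_*$, we see that $(z^M\cU)_+$ and the nonnegative modes span $\cH_+$.

By Lemma \ref{lem:negl} and \eqref{eq:Uprops}, $C^{-1}\nabla_{\cE\phi}C$ is negligible for $\phi\in\cK_+$. The first spanning statement and Lemma \ref{lem:positive} now show, for every $f$, that $C^{-1}\nabla_fC$ vanishes when the variables of negative mode vanish.

Next, $[\sa(h),\nabla_f]=\hbar\,\Omega(i^*h-\partial_{(i^*h)_+}J,f)$. So $C^{-1}\nabla_fC$ is tame, by \eqref{eq:tame} and Lemma \ref{lem:negl}. By the second spanning statement it is zero.
\end{proof}

\subsection{General case}
Suppose that two pairs have the same divisor and dual normal bundles. Restrict the boundary variables of each to $\mathbf p=\sum_{k>0}p_ke_k$ with $p_k\in H$. Identifying $H$ with its dual, define the gluing pairing by
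\[\langle\Phi_1,\Phi_2\rangle=\Phi_1(p_k\mapsto\hbar k\,\partial/\partial p_k)\,\Phi_2\big|_{\mathbf p=0}.\]
The next lemma is due to Maulik and Pandharipande \cite{MP}; see also \cite{GWY}. We include a short proof.

\begin{lem}\label{lem:inj}
Write the interior insertion of the cap as $v+\xi s$ with $v,s\in H[z]$. Let $\Phi$ be a series independent of $s$ whose coefficients are polynomials in $\mathbf p$. If $\langle\Phi,C\rangle=0$, then $\Phi=0$. This remains true if $v$ is a linear function of other variables and curve classes are pushed forward to $X$.
\end{lem}

\begin{proof}
Take a term of $\Phi$ of lowest order in $Q$, then in the variables other than $\mathbf p$, and then in $\hbar$. It is a polynomial in some $p_1,\dots,p_m$. It vanishes at $p_k=k\,\partial_{p_k}F_0(s)$, where $F_0$ is the genus zero fiber potential and the derivative is taken at $\mathbf p=v=0$. By \eqref{eq:U}, the invariant $\langle\gamma e_k,\xi\gamma'\psi^j\rangle$ is zero for $j<k-1$ and is $\int_D\gamma\gamma'/k!$ for $j=k-1$. So $s\mapsto(p_1,\dots,p_m)$ is a formal submersion, and the polynomial is zero.
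\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
Degenerate $X_{D,r}$ to the union of $X$ and a root stack of $Y$. By the degeneration formula \cite{AF}, after taking constant terms as in \cite{FWY2},
\[Z(t+i_*s+\bt')=\big\langle Z(t+\mathbf p),\,T(i^*t+i_*s+\bt';\mathbf p)\big\rangle.\]
Here $t\in H^*(X)[z]$, $s\in H[z]$, and $\bt'$ has nonzero modes. The series $T$ is the potential of $Y$ relative to both sections, and it depends only on $(D,N)$. In this formula $\nabla_f$ acts only on $T$.

First take $(X,D)$ to be the cap. Proposition \ref{prop:capflat} and Lemma \ref{lem:inj} give $\nabla_fT=0$. Hence $\nabla_fZ=0$ for every $X$.
\end{proof}

\begin{rmk}\label{rmk:KW}
Let $D$ be a point, and allow only stationary interior insertions and no relative descendants. Then $\partial_{y^b}\cR$ is the quadratic operator called $\mathcal E_b[0]$ in \cite{KW}. Apply Theorem \ref{thm:flat} repeatedly to negative contact orders $b_1,\dots,b_m$. Each new marking either starts a new factor on the right or joins an earlier factor with the insertion $b_i\psi$. Since $\int_{\bM_{0,l+2}}\psi_2\cdots\psi_l=(l-1)!$, a block with contact orders $b'_1,\dots,b'_l$ gets the coefficient $(l-1)!\,b'_2\cdots b'_l$. These are the coefficients found in \cite{KW}.
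\end{rmk}

\section{Relative Virasoro constraints}\label{sec:vir}
Throughout this section we assume $\Vir(D)$.

\subsection{The operators}
From $[\ell_0,w]=w$ and $[w,x]=z$ we get
\[\tilde\ell_0=\ell_0^-+wx/z=\ell_0^++xw/z,\qquad[\tilde\ell_0,w]=0,\qquad \ell_0^-w=w\ell_0^+.\]
Telescoping $(z\tilde\ell_0)^{k+1}-(z\ell_0^\mp)^{k+1}$ gives the first two identities in
\begin{equation}\label{eq:theta}
w\theta_k=\tilde\ell_k-\ell_k^-,\qquad\theta_kw=\tilde\ell_k-\ell_k^+,\qquad[\partial,\theta_k]=(k+1)\tilde\ell_{k-1}.
\end{equation}
The third follows from the first and $[\partial,z\tilde\ell_0]=w$. Since $\int\partial F=0$, multiplying $\int F$ by $-\chi$ has the same effect as differentiating the explicit powers of $x$ in $F$. So Theorem \ref{thm:DR} and \eqref{eq:theta} give $\chi\sA_k=0$, and $\sA_k$ is a symbol.

The regularized sum $\widehat\ell_k\Phi$ is defined for every flat $\Phi$. Indeed, for $b>0$ and $\phi,\phi'\in H[z]$,
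\[\hbar\,\partial_{\phi e_b}\partial_{\phi'e_{-b}}\Phi=(\partial_{\phi y^b}\partial_{\phi'y^{-b}}\cR)\,\Phi+(\partial_{\phi'y^{-b}}\cR)\,\partial_{\phi e_b}\Phi.\]
In a fixed Taylor coefficient, the first term is polynomial in $b$ and the second vanishes for large $b$.

\begin{prop}\label{prop:preserve}
Each $\LL_k$ preserves flat series. On flat series, $[\LL_{k+1},\LL_{-1}]=(k+2)\LL_k$ for $k\ge0$.
\end{prop}

\begin{proof}
Let $\Phi$ be flat, let $f=\phi y^a\in\cK_+$, and put $F=\partial_f\cR$. Then $\partial_fJ=f+dF$. By \eqref{eq:comm} we have $[\ff,F]=\hbar\,i_*dF$. Computing with each pair of modes $\pm b$ gives
\[[\widehat\ell_k,F]=\zsum{b}\omega\big((dF)_{-b}\circ\ell_k^-(i^*\ff)_b\big).\]

Apply this to $\Phi$ and replace $i^*\ff$ by $J$. The components of $i^*\ff-J$ are the operators $\nabla_g$. So the error in mode $b$ is a finite sum of terms
\[(\partial_{g'}F\circ\nabla_g)\Phi=\tfrac\hbar2(\cD_g\partial_{g'}F)\Phi,\]
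with $g$ and $g'$ of modes $-b$ and $b$. By Lemma \ref{lem:local}(a) this is polynomial in $b\in\Z$, so its regularized sum is zero. Also
\[[\sa(i_*f),\widehat\ell_k]\Phi=\sa(i_*\ell_k^+f)\Phi=\Omega(f,\ell_k^-J)\Phi.\]
Adding the two contributions gives
\begin{equation}\label{eq:defect}
\nabla_f\widehat\ell_k\Phi=\Big(\int\omega(\partial_fJ\bullet\ell_k^-J)\Big)\Phi.
\end{equation}
For $k=-1$ this is zero by Theorem \ref{thm:DR}. For $k\geq0$, Proposition \ref{prop:BSSZ} and \eqref{eq:theta} give
\begin{align*}
\cD_f\sA_k&=\frac12\int\Big(\omega(\partial_fJ\bullet w\theta_kJ)+\omega(J\bullet\theta_kw\,\partial_fJ)\Big)\\
&=\frac12\,\partial_f\!\int\omega(J\bullet\tilde\ell_kJ)-\int\omega(\partial_fJ\bullet\ell_k^-J).
\end{align*}
The first term vanishes by Theorem \ref{thm:DR}, and the second cancels \eqref{eq:defect}. Hence $\nabla_f\LL_k\Phi=0$.

For the bracket, note that $[\LL_{-1},F]=SF$ for every symbol $F$, where $S=\partial_{(\bu/z)_+}-\partial_1$. A DR cycle is pulled back under the map that forgets a marking of mode $0$. The string equation therefore gives $SJ=J/z$. Since $[\theta_{k+1},z^{-1}]=-(k+2)\theta_k$, we obtain
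\[-S\sA_{k+1}=(k+2)\sA_k+\partial_1\sA_{k+1}|_{\bu=0}.\]
On each pair of modes we have the usual relation $[\widehat\ell_{k+1},\widehat\ell_{-1}]=(k+2)\widehat\ell_k+\frac12\delta_{k,0}\str(\frac14-\mu^2)$. Each nonzero mode contributes $-\str\mu_D^2$ to the supertrace, and $2\zeta(0)=-1$. This gives the stated value of $\mathsf c_k$.
\end{proof}

The equation $\LL_{-1}Z=0$ is the constant term of the string equation for $X_{D,r}$.

\begin{proof}[Proof of \eqref{eq:closed}]
For $b\ne0$ we have
\[\Omega(\ff_{-b},\ell_k^{\rel}\ff_b)=\omega\big((i^*\ff)_{-b},(bz+\nu)^{-1}\ell_k^-(i^*\ff)_b\big).\]
Apply this to a flat series. Replace the right factor by $J$, commute the left factor past it, and then replace that factor by $J$ too. The terms $b$ and $-b$ give the two orders of the product of $J_b$ and $J_{-b}$. For $k\ge1$ the scalar commutators vanish, since they are supertraces of operators that raise the Hodge degree by $k$. By \eqref{eq:comm} the remaining commutator is $\hbar\,\pi_k(b)$, where
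\[\pi_k(b)=\omega(d_{-b},\ell_k^-d_b)\cR.\]
This is polynomial in $b$, so its regularized sum over $b\neq0$ is $-\pi_k(0)$.
\end{proof}

\subsection{Cap case}

\begin{prop}\label{prop:cap}
For every $N$ and every $k\ge-1$ we have $\LL_kC=0$.
\end{prop}

\begin{proof}
Let $k\geq0$ and put $e=C^{-1}\LL_kC$. We show that $e$ is tame, and then that it is constant.

\emph{Tameness.} Use \eqref{eq:tame} with $O=\LL_k$. Its last two terms are negligible by Lemma \ref{lem:negl}; for $\widehat\ell_k$ this holds mode by mode, with a bound independent of the mode. The term $[\sa(h),\widehat\ell_k]=\sa(\ell_k^{\rel}h)$ gives a negligible contribution, since $\ell_k^{\rel}z^M\cU\subset z^{M-1}\cU$ by \eqref{eq:Uprops}.

It remains to show that $\partial_{(\cE\phi)_+}\sA_k$ is negligible after the shift by $y^{-1}$. Take $\phi$ of a single mode $a$, and use $a$ for the derivatives in \eqref{eq:intformula}. Work with a fixed total number of factors $y^{-1}$ coming from the shift and from $\cE$, so that all coefficients are polynomial in $a$. Lemma \ref{lem:negl}(b) holds for every integer $a$ with a uniform bound. Up to negligible terms we may therefore replace $\partial_{(\cE\phi)_+}J$ by $\cE\phi$ under the integral. Since $\theta_k^*=-\theta_k$, what remains is $\int\omega(J,\theta_k\cE\phi)$. The operator $\cE^{-1}\theta_k\cE$ is a differential operator with coefficients polynomial in $x$, $y^{-1}$ and $z^{\pm1}$. So this integral is negligible, again by Lemma \ref{lem:negl}(b).

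\emph{Constancy.} Suppose that $e$ is not constant. Let $e'$ be a nonzero component of positive degree in $\bt$, chosen minimal first in the degree of $\beta$, then in $\hbar$, and then in $\bt$. Both $C$ and $eC$ are flat. In $C^{-1}\nabla_f(eC)=0$, only the terms where $e$ is differentiated survive. The lowest of them is
\[\partial_{(i_*\partial_fJ)_+}e'=0,\]
where $\partial_fJ$ is evaluated at $\hbar=Q=0$ and $\bu=y^{-1}$. By Lemma \ref{lem:negl}(b), this says that $\partial_{h_+}e'=0$ for all $h\in i_*(\cE\cK_+)$.

Modulo that subspace, \eqref{eq:shift} gives, for $a\geq0$ and every $L$,
\[\sU e_a\equiv(-1)^L\prod_{j=a+1}^{a+L}(jz+\nu)\cdot\sU e_{a+L}\in z^{L-\dim D}\,\cU.\]
Hence $\cU=i_*(\cE\cK_+)+z^M\cU$ for every $M$. By tameness, $\partial_{h_+}e'=0$ for all $h\in\cU$. Since $\cU\to\cH_+$ is onto, $e'=0$, a contradiction.

So $C$ is an eigenvector of every $\LL_k$. The bracket in Proposition \ref{prop:preserve} shows that all the eigenvalues are zero.
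\end{proof}

\subsection{General case}
Let $C$ now be the potential of the cap of $(D,N^\vee)$. The degeneration formula \cite{Li} for the deformation to the normal cone reads
\begin{equation}\label{eq:degen}
Z^X(t+i_*s)=\big\langle Z(t+\mathbf p),\,C(i^*t+\xi s+\mathbf p)\big\rangle.
\end{equation}

\begin{prop}\label{prop:glue}
For $k\ge1$, with the arguments of \eqref{eq:degen},
\[L_k^XZ^X=\langle\LL_kZ,C\rangle+\langle Z,\LL_kC\rangle.\]
\end{prop}

\begin{proof}
We use the form \eqref{eq:closed} on both sides. When the two interior insertions have the same restriction to $D$, a symbol moves across the gluing pairing by the substitution $y\mapsto y^{-1}$. DR cycles are unchanged when $N$ is inverted and all modes change sign. So this substitution identifies the two fields $J$. It sends $x$ to $-x$, $w$ to $-w$ and $\theta_k$ to $-\theta_k$. Hence the second, fourth and fifth terms of \eqref{eq:closed} cancel between the two sides. The third terms add up to $-\langle\pi_k(0)Z,C\rangle$.

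It remains to treat the two operators $L_k^{\log}$. Let $W=H^*(X)\oplus H^*(Y)$, and let $\Psi=\langle Z(t_1+\mathbf p),C(t_2+\mathbf p)\rangle$, a function of $(t_1,t_2)\in W[z]$. The map $j=(i_*,-i_*):H\to W$ is injective with isotropic image. Its adjoint is $j^*(t_1,t_2)=i^*t_1-i^*t_2$. The kernel $W_0$ of $j^*$ consists of the pairs $(t,i^*t+\xi s)$, and the map to $t+i_*s$ identifies $W_0/jH$ with $H^*(X)$.

This identification respects the pairings and the Hodge gradings. It also carries the logarithmic first Chern classes $(c_1(X)-[D],\,c_1(D)+\xi)$ to $c_1(X)$. Thus $\ell=\ell_k^{\rel}\oplus\ell_k^{\rel}$ preserves $W_0$ and $jH$, and induces the absolute operator of $X$. In particular, on $W_0[z]$ the terms of order zero and one in the sum of the two operators $L_k^{\log}$ give those of $L_k^X$.

The second order term is $\frac\hbar2\Omega(d,\ell d)\Psi$. Choose a section $\sigma$ of $j^*$ with isotropic image, and decompose
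\[d=d'+j\,\sigma^*d+\sigma\,j^*d,\]
where $d'$ takes values in the orthogonal complement of $jH\oplus\sigma H$. The derivatives $d'$ and $j^*d$ are tangent to $W_0$, while $\sigma^*d$ is transverse to it. Flatness in mode $0$ gives
\[\hbar\,j^*d\Psi=\big\langle(d_0\cR|_{u_0=i^*t_1}-d_0\cR|_{u_0=i^*t_2})Z,\,C\big\rangle,\]
which vanishes along $W_0[z]$.

The terms pairing $j^*d$ with a tangent derivative therefore vanish. The terms pairing $jH$ with $W_0$ vanish by orthogonality. The term with two factors $d'$ is the second order part of $L_k^X$. Since $j^*\ell=\ell_k^-j^*$, the remaining terms add up to
\[\hbar\,\omega(\sigma^*d,\ell_k^-j^*d)\Psi=\langle\pi_k(0)Z,C\rangle.\]
This cancels the contribution found in the first paragraph.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Propositions \ref{prop:cap} and \ref{prop:glue}, $L_k^XZ^X=\langle\LL_kZ,C\rangle$ for $k\ge1$. The absolute constraints with $k=-1,0$ always hold, so the relative constraints imply $\Vir(X)$.

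Conversely, assume $\Vir(X)$ and let $k\geq 1$. By Lemma \ref{lem:inj}, $\LL_kZ$ vanishes on the ordinary locus. It is flat by Theorem \ref{thm:flat} and Proposition \ref{prop:preserve}, so it vanishes identically. Finally $\LL_{-1}Z=0$, and $2\LL_0Z=[\LL_1,\LL_{-1}]Z=0$.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Genus zero}
At $\hbar=0$ the DR cycle is the virtual class. So for each $y$, the vector $J$ lies on Givental's cone of $D$, with Novikov variables $Q^\beta y^{-\int_\beta\nu}$. Let $T$ be the tangent space there. Then $J\in zT$, and the family $zT$ is preserved by $x$, $z$, $z\ell_0$ and $w$ \cite{Giv2}. Hence $\theta_kJ\in T$. Since $T$ is Lagrangian, $\sA_k=O(\hbar)$. The genus zero part of Theorem \ref{thm:main} is thus the constraint of \cite{FWY}.

\subsection{The anomaly in genus one}
We have $\theta_1=2x\ell_0^++x^2w/z$. Let $D$ be a point. Pixton's formula gives
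\[\int_{\mathrm{DR}_1(a,-a)}\psi_1=\frac{a^2-1}{24},\qquad\int_{\mathrm{DR}_1(a_1,a_2,a_3)}\psi_1\psi_3=\frac{a_1^2+a_2^2+a_3^2-2}{24}.\]
Put $\chi=a_1+a_2$. The coefficient of $\hbar$ in $\sA_1$ with legs $zy^{a_1}$ and $y^{a_2}$ is
\[\frac{a_1^2-1}{24}(2\delta'+a_2\delta'')+\frac{a_2^2-1}{24}(4\delta'+a_1\delta'')-\frac{a_1^2+a_2^2+\chi^2-2}6\,\delta'-\frac16\,\delta'=\frac{a_1}{12}\,\delta.\]
The last term on the left comes from the contractions in $\bullet$. The derivatives of $\delta$ cancel, as Theorem \ref{thm:DR} predicts. If $t_{a,m}$ is the coordinate of $z^me_a$, then $\LL_1$ contains the term
\[\frac\hbar{12}\sum_{a>0}a^2\,t_{a,1}\frac{\partial}{\partial t_{a,0}}.\]

For $(\PP^1,0)$ in degree one, the coefficient of $\hbar^0t_{1,1}$ in $Z^{-1}\LL_1Z=0$ is
\[-2\langle\psi^2,\psi e_1\rangle_1-3\langle\xi\psi,\psi e_1\rangle_1+2\langle\psi^2e_1\rangle_1+\tfrac1{12}\langle e_1\rangle_0=0.\]
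This can be checked directly. By Lemma \ref{lem:positive}, the first invariant is $\int_{\mathrm{DR}_1(1,-1,0)}\psi_3^2=\frac1{24}$, and the next two are zero. The last invariant is $1$. Without the anomaly the left side would be $-\frac1{12}$. Here $\widehat\ell_1$ has no second order part, so no choice of regularization can remove the discrepancy.

\subsection{The constant in $\LL_0$}
Let $n=\dim X$, and consider the coefficient of $\hbar Q^0$ in $\sA_1$ with the single leg $y^a$. By the symmetry $a\mapsto-a$, only the term $x^2\nu/z$ of $\theta_1$ contributes. It gives $\frac{a^2}{24}\delta''(a)\int_D\nu\,c_{n-2}(D)$, and hence the summand $\frac1{24}\int_D\nu\,c_{n-2}(D)$ of $\mathsf c_0$. By the Libgober--Wood formula for $\str\mu_X^2$ and $\str\mu_D^2$, the coefficient of $\hbar^0Q^0$ in $\mathsf c_0$ is then
\[\frac1{48}\int_X\big((3-n)c_n-2c_1c_{n-1}\big)(T_X(-\log D)).\]
This is the constant that appears in \cite{GWY}.

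\appendix
\section{Sums over flows modulo $r$}\label{sec:flows}
Let $\Gamma$ be a connected graph with oriented edges, and let $A=(A_v)$ be integers with sum zero. For each edge, let $E_e(k,r)$ be a polynomial in $k(k-r)$, and put $\Delta_e(k)=-\partial_kE_e(k,0)$. Define
\[S_\Gamma(A,r)=r^{-h^1(\Gamma)}\sum_k\prod_eE_e(k_e,r),\]
where $k$ runs over the flows modulo $r$ with net outflow $A_v$ at each vertex $v$, and $0\le k_e<r$. Part (a) below is known, and \eqref{eq:tree} is a form of Zagier's spanning tree formula; see \cite{Pix}. The first identity in (c) is in the spirit of the modified loop axiom of \cite{You}.

\begin{lem}\label{lem:flow}
\begin{enumerate}
\item[(a)] For large $r$, the sum $S_\Gamma=S^0_\Gamma+rS^1_\Gamma+\cdots$ is a polynomial in $r$, and $S_\Gamma^0$ is a polynomial in $A$.
\item[(b)] Up to a polynomial in $A$,
\[S^1_\Gamma=\frac12\sum_{(\Gamma',\Gamma'')}\sum_k\prod_{e\ \mathrm{cut}}\Delta_e(k_e)\,S^0_{\Gamma'}S^0_{\Gamma''}.\]
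The first sum is over ordered partitions of the vertices into two connected induced subgraphs. The second is over positive flows $k_e$ from $\Gamma'$ to $\Gamma''$ on the cut edges, with total $\sum_{v\in\Gamma'}A_v$. The outflows in $S^0_{\Gamma'}$ and $S^0_{\Gamma''}$ are adjusted by these flows.
\item[(c)] Add $b$ to $A$ at one vertex and subtract $b$ at a second, possibly equal, vertex. Then
\[[r^0]\,\frac1r\sum_{b\bmod r}S_\Gamma(b,r)=S_\Gamma^0(0)+\zsum{b}S^1_\Gamma(b).\]
The polynomial giving $S^1_\Gamma$ for $b\ll0$ exceeds the one for $b\gg0$ by $\partial_bS^0_\Gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\mathsf b(t,k)=re^{tk}/(e^{rt}-1)$. Expanding in Bernoulli polynomials, write $E_e(k,r)=\Res_tc_e(t,r)\,\mathsf b(t,k)$ with $c_e\in\C[r,t^{-1}]$. Then $\Res_tc_e(t,0)e^{tk}=-\Delta_e(k)$. We claim that
\begin{equation}\label{eq:tree}
r^{-h^1(\Gamma)}\sum_k\prod_e\mathsf b(t_e,k_e)=\sum_T\prod_{e\in T}\mathsf b(t_e,\overline{a_{e,T}})\prod_{e\notin T}\frac1{e^{t(e,T)}-1}.
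\end{equation}
Here $T$ runs over spanning trees, and $a_{e,T}$ is the integer flow with outflows $A$ supported on $T$. The bar denotes a representative modulo $r$ in $[0,r]$. The quantity $t(e,T)$ is the signed sum of the variables along the cycle that $e$ closes in $T$, oriented by $e$.

To prove this, choose small generic rational numbers $\eta_e<0$. The hyperplanes $k_e\in\eta_e+r\Z$ cut the affine space of real flows into simple polytopes, and on each polytope the summand is an exponential. Apply Brion's theorem \cite{Bri} to the polytopes modulo $rH_1(\Gamma,\Z)$, and collect the terms by vertices. The vertices correspond to spanning trees, through the equations $k_e=\eta_e$ for $e\notin T$. All the vertex cones are unimodular. The two sides of the hyperplane of an edge $e\notin T$ together give the factor $(e^{rt_e}-1)/(e^{t(e,T)}-1)$. This proves \eqref{eq:tree}. When $r$ divides $a_{e,T}$, the choice between $0$ and $r$ is made by $\eta$, and depends only on the cut defined by $e$ and $T$ and on the orientation of $e$.

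Expand \eqref{eq:tree} as an iterated Laurent series in the $t_e$ and take residues. Each tree gives a polynomial in $r$ and the numbers $\overline{a_{e,T}}$. For fixed $a$ and large $r$,
\[\mathsf b(t,\bar a)=\frac{e^{ta}}t-\frac r2\sgn(a)\,e^{ta}+O(r^2),\]
where the sign at $a=0$ is chosen by $\eta$. This proves (a).

For (b), the terms of order $r$ coming from the $c_e$ are polynomial in $A$. The others single out an edge $e\in T$, and hence a cut and a spanning tree on each side of it. Fix the cut and these two trees. In the affine space of flows on the cut edges, the hyperplanes $k_e=\eta_e$ bound a single simplex. Let $\sigma_e$ be the sign of $k_e-\eta_e$ on it. These signs direct all the cut edges towards the same side.

By Brion's theorem for this simplex, the sum over the choice of $e$ equals $\frac12\prod_e(-\sigma_e)$ times a sum over its lattice points. The summand is $\prod_{e\ \mathrm{cut}}e^{t_ek_e}$ times the $r^0$ terms of \eqref{eq:tree} for the two trees. Taking residues turns $-\sigma_ee^{t_ek_e}$ into $\sigma_e\Delta_e(k_e)=\Delta_e(|k_e|)$, because $\Delta_e$ is odd. Lattice points with some $k_e=0$ contribute nothing. Summing over the two trees gives (b).

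For (c), each $a_{e,T}$ is constant or has the form $\pm b+\text{constant}$. By \eqref{eq:tree}, there is a constant $b_0$ such that $S_\Gamma(b,r)$ is a single polynomial $F(b,r)$ for $b_0\le b\le r-b_0$. By periodicity it equals $F(b+r,r)$ for fixed $b\ll0$. This gives the last assertion. The Euler--Maclaurin formula, which is exact for polynomials, reads
\[\sum_{b\bmod r}S_\Gamma(b,r)=\int_0^rF(b,r)\,db+\zsum{b}S_\Gamma(b,r),\]
where the last sum is taken coefficient by coefficient in $r$. The regularized sum of the polynomial $S_\Gamma^0$ is zero. Dividing by $r$ and setting $r=0$ finishes the proof.
\end{proof}

\end{document}
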